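\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}

\title{On partitioning space into congruent curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a curve in $\R^3$. When is $\R^3$ a disjoint union of congruent copies of $K$? This is known to hold for circles and, more generally, for real analytic curves.

We prove in ZFC that it holds for every curve of finite length, and in fact for every nonempty set of packing dimension less than $51/50$. Any disjoint family of fewer than continuum many copies of such a curve extends to a partition, and the family of all its copies splits into partitions. Finite length cannot be relaxed to $\sigma$-finite length. There is also a Jordan curve of packing dimension at most $3/2$ for which no partition exists.
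\end{abstract}

{\footnotesize\noindent MSC codes: Primary 52C22, 03E75; Secondary 28A78, 28A80.\\
Key words: partition, congruent copies, rectifiable curve, packing dimension, transfinite recursion.\par}

\section{Introduction}

Say that a set $K\subseteq\R^d$ \emph{tiles} $\R^d$ if $\R^d$ can be partitioned into congruent copies of $K$. Which curves tile $\R^3$?

The classical case is the circle. The plane has no partition into Jordan curves, but J.~H.~Conway and H.~T.~Croft \cite{CC} showed by transfinite recursion that the unit circle tiles $\R^3$. If the radii may vary, there is an explicit partition, due to A.~Szulkin \cite{S}. M.~Jonsson and J.~W\"astlund \cite{JW} answered a question of J.~B.~Wilker \cite{W} by making the unit circles unlinked. They also proved the result closest to ours: $\R^3$ can be partitioned into isometric copies of the members of any family of continuum many real analytic curves. Their theorem leaves the non-analytic case open. We know of no earlier result that covers all $C^\infty$ curves.

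The difficulty is the following. At a typical step of the recursion, fewer than $\cc=2^\omega$ copies have been placed, and a new copy must pass through a given point and miss them all. Without analyticity, one old copy may forbid continuum many members of a one-parameter family of positions. It is not enough to show that the forbidden positions form a compact null set. Indeed, M.~Elekes and J.~Stepr\=ans \cite{ES} proved that, consistently, fewer than $\cc$ translates of one compact null set cover the line.

We show that no smoothness and no additional set theoretic axiom is needed. Below, $\dimP$ denotes packing dimension.

\begin{theorem}\label{main}
Let $K\subseteq\R^3$ be a nonempty set with $\dimP K<51/50$. Then $K$ tiles $\R^3$. In particular, every rectifiable curve tiles $\R^3$.
\end{theorem}

The set $K$ need not be closed, connected or bounded. It may be a wild knot of finite length, the $1$-skeleton of the cubic grid, or any countable union of rectifiable curves. Some restriction is necessary, however, and Hausdorff dimension is not the right one.

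\begin{theorem}\label{neg}
There are Jordan curves $J_1,J_2\subseteq\R^3$ which do not tile $\R^3$, such that $J_1$ has $\sigma$-finite one-dimensional Hausdorff measure and $\dimP J_2\le 3/2$.
\end{theorem}

The paper is arranged as follows. In Section \ref{s:thin} we define thin sets and prove that they tile. Here we adapt a method of U.~B.~Darji and T.~Keleti \cite{DK}, who extended an argument of G.~Gruenhage. To show that fewer than $\cc$ translates of a compact set of packing dimension less than $1$ cannot cover $\R$, they found a perfect set meeting each translate in a finite set. We find a perfect set of rotations with a similar property. In $\R^d$, a direct dimension count works when $\dimP K<(d-1)/2$, so it just misses curves in $\R^3$.

In Section \ref{s:curves} we pass this bound. The obstacle is that a large part of $K$ may lie near a sphere centered at the point about which we rotate. We show that if this happens at every point of $K$ and at all small scales, then $K$ is a countable union of sets that stay close to few lines. Such sets have no large spherical parts, so they give a better decomposition of $K$. In Section \ref{s:neg} we prove Theorem \ref{neg}. The last section lists what remains open, including the gap between $51/50$ and $3/2$.

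\section{Terminology}

Throughout, $d\ge2$, and $B(a,\rho)$ is the closed ball with center $a$ and radius $\rho$. A \emph{copy} of $K\subseteq\R^d$ is its image under an isometry of $\R^d$. A \emph{packing} is a family of pairwise disjoint copies, and a \emph{tiling} is a packing with union $\R^d$.

A \emph{$\delta$-cube} is a set $\delta(z+[0,1)^d)$ with $z\in\Z^d$. For a bounded set $E$, let $N(E,\delta)$ be the number of $\delta$-cubes meeting $E$. We write $A\lesssim B$ if $A\le CB$ for all small $\delta$, with $C$ depending only on the data fixed before $\delta$ is chosen.

\begin{definition}
The \emph{packing dimension} $\dimP K$ is the infimum of those $s\ge 0$ for which $K$ is the union of an increasing sequence of bounded sets $E_n$, each satisfying $N(E_n,\delta)\le\delta^{-s}$ for all sufficiently small $\delta$.
\end{definition}

For the equivalence with the definition by packing measures, see \cite[Chapter 3]{F}. A curve $K$ of finite length satisfies $N(K,\delta)\lesssim\delta^{-1}$. Hence countable unions of such curves have packing dimension at most $1$.

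\begin{definition}
For $a\in\R^d$, $r\ge0$ and a bounded set $E$, put
\begin{gather*}
S(a,r,\delta)=\bigl\{y\in\R^d:\bigl||y-a|-r\bigr|\le\delta\bigr\},\\
M(E,a,\delta)=\max_{r\ge0}N\bigl(E\cap S(a,r,\delta),\delta\bigr).
\end{gather*}
We call $S(a,r,\delta)$ a \emph{shell}.
\end{definition}

We use the following theorem of J.~Mycielski \cite{My}; see also \cite[Theorem 19.1]{K}.

\begin{theorem}\label{myc}
Let $X$ be a nonempty Polish space without isolated points, let $1\le q<\omega$, and let $F\subseteq X^q$ be meager. Then there is a Cantor set $P\subseteq X$ such that $(x_1,\dots,x_q)\notin F$ whenever $x_1,\dots,x_q\in P$ are pairwise distinct.
\end{theorem}

\section{Thin sets}\label{s:thin}

In this section we isolate the property that makes the recursion work.

\begin{definition}\label{d:thin}
A set $K\subseteq\R^d$ is \emph{thin} if there are a point $a\in K$, numbers $s,\sigma\ge0$ with $s+\sigma<d-1$, and an increasing sequence of bounded sets $K_n$ $(n\ge1)$ with union $K$, such that for each $n$ there are arbitrarily small $\delta>0$ satisfying
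\begin{equation}\label{e:thin}
N(K_n,\delta)\le\delta^{-s}\qquad\text{and}\qquad M(K_n,a,\delta)\le\delta^{-\sigma}.
\end{equation}
\end{definition}

\begin{theorem}\label{t:thin}
Let $K\subseteq\R^d$ be thin.
\begin{enumerate}
\item Every packing by fewer than $\cc$ copies of $K$ extends to a tiling. The added copies can be taken to be images of $K$ under orientation preserving isometries.
\item If $K$ has at least two points, then the family of all copies of $K$ can be partitioned into $\cc$ tilings.
\end{enumerate}
\end{theorem}

Since $M(E,a,\delta)\le N(E,\delta)$, we may always try $\sigma=s$. This gives the following.

\begin{corollary}
Every nonempty $K\subseteq\R^d$ with $\dimP K<(d-1)/2$ tiles $\R^d$.
\end{corollary}

To prove Theorem \ref{t:thin}, we first construct continuum many copies through the origin, only boundedly many of which can be obstructed by a single copy.

\begin{proposition}\label{pencil}
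Let $K$ be thin, and let $a$ be as in Definition \ref{d:thin}. There are $q<\omega$ and a Cantor set $P\subseteq\SO(d)$ such that, for every copy $C$ of $K$, fewer than $q$ rotations $R\in P$ satisfy
\[
R(K-a)\cap C\not\subseteq\{0\}.
\]
\end{proposition}

\begin{proof}
Take $s$, $\sigma$ and $K_n$ from Definition \ref{d:thin}. Put $\eta=d-1-s-\sigma>0$, and choose $q$ with $q\eta>d^2+d$. Let
\[
K_n'=\{b\in K_n:|b-a|\ge1/n\}.
\]
Let $F_n$ consist of those $(R_1,\dots,R_q)\in\SO(d)^q$ for which there are an isometry $h$ and points $b_i\in K_n'$, $c_i\in K_n$ with
\begin{equation}\label{e:meet}
R_i(b_i-a)=h(c_i)\qquad(1\le i\le q).
\end{equation}
Let $\mu$ be the Haar probability measure on $\SO(d)$. We claim that $\mu^q(\overline{F_n})=0$.

Fix $n$, fix $\rho\ge1$ with $K_n\subseteq B(a,\rho)$, and let $\delta$ be a small number satisfying \eqref{e:thin}. An isometry occurring in \eqref{e:meet} has the form $h(y)=A(y-a)+t$, where $A$ is orthogonal and $|t|\le2\rho$. These pairs $(A,t)$ form a bounded subset of $\R^{d^2+d}$. So there is a set $\mc H$ of isometries with $|\mc H|\lesssim\delta^{-d^2-d}$, such that each such $h$ is within $\delta$ of some $g\in\mc H$, uniformly on $B(a,\rho)$. For $g\in\mc H$ define the open set
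\[
T_g=\{R\in\SO(d):|R(b-a)-g(c)|<2\delta\text{ for some }b\in K_n',\ c\in K_n\}.
\]
Changing $R_i$ by at most $\delta/(2\rho)$ in operator norm moves $R_i(b_i-a)$ by at most $\delta/2$. Therefore
\begin{equation}\label{e:cover}
\overline{F_n}\subseteq\bigcup_{g\in\mc H}(T_g)^q.
\end{equation}

Next we estimate $\mu(T_g)$. In each $\delta$-cube $Q$ meeting $K_n'$ pick a point $b_Q\in K_n'$, and in each $\delta$-cube $Q'$ meeting $K_n$ pick a point $c_{Q'}\in K_n$. Put $L=2+2\sqrt d$. For every $R\in T_g$ there are $Q$ and $Q'$ with
\begin{equation}\label{e:pair}
|R(b_Q-a)-g(c_{Q'})|\le L\delta .
\end{equation}
There are at most $\delta^{-s}$ choices of $Q'$. Once $Q'$ is fixed, \eqref{e:pair} forces $|b_Q-a|$ to be within $L\delta$ of $|g(c_{Q'})|$. Thus $b_Q$ lies in one of at most $L+1$ fixed shells $S(a,r,\delta)$, and there are at most $(L+1)\delta^{-\sigma}$ choices of $Q$. For a fixed pair $Q,Q'$ and a random $R$, the point $R(b_Q-a)$ is uniformly distributed on a sphere of radius at least $1/n$. So \eqref{e:pair} has probability $\lesssim\delta^{d-1}$. Hence
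\[
\mu(T_g)\lesssim\delta^{-s}\delta^{-\sigma}\delta^{d-1}=\delta^\eta,
\]
uniformly in $g$. By \eqref{e:cover} we get $\mu^q(\overline{F_n})\lesssim\delta^{q\eta-d^2-d}$. As $\delta$ can be arbitrarily small, the claim follows.

In particular, each $F_n$ is nowhere dense. Apply Theorem \ref{myc} to $\bigcup_nF_n$ to get $P$. Suppose that $R_1,\dots,R_q\in P$ are distinct and that each $R_i(K-a)$ meets the copy $h(K)$ in a point other than $0$. Then \eqref{e:meet} holds for some $b_i\in K\setminus\{a\}$ and $c_i\in K$. For large $n$, all the $b_i$ lie in $K_n'$ and all the $c_i$ lie in $K_n$. So $(R_1,\dots,R_q)\in F_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thin}]
We start with an observation.
\begin{itemize}
\item[$(*)$] Let $\mc A$ be any family of fewer than $\cc$ copies of $K$, and let $x\in\R^d$. Then there is $R\in\SO(d)$ such that the copy $x+R(K-a)$, which contains $x$, meets no member of $\mc A$ in a point other than $x$.
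\end{itemize}
Indeed, apply Proposition \ref{pencil} to $C-x$ for each $C\in\mc A$. Each $C$ excludes fewer than $q$ elements of $P$, and $q\cdot|\mc A|<\cc=|P|$.

1. Enumerate $\R^d$ as $\{x_\alpha:\alpha<\cc\}$, and start from the given packing $\mc A_0$. At step $\alpha$, the packing built so far has at most $|\mc A_0|+|\alpha|<\cc$ members. If it does not cover $x_\alpha$, then $(*)$ gives a copy through $x_\alpha$ that is disjoint from all its members, and we add this copy. After $\cc$ steps we have a tiling.

2. We build pairwise disjoint packings $\mc T_\xi$ $(\xi<\cc)$, all empty at the start. List the copies of $K$ and the pairs $(\xi,x)\in\cc\times\R^d$ in a single sequence of length $\cc$. Each step uses at most one copy, so fewer than $\cc$ copies have been used before any given step.

If the current term is an unused copy, put it into some $\mc T_\xi$ that is still empty. If it is a pair $(\xi,x)$ and $\mc T_\xi$ does not yet cover $x$, apply $(*)$ to $x$ and the family of all copies used so far. The resulting copy is disjoint from the members of $\mc T_\xi$. It is unused, because it contains a point other than $x$. Add it to $\mc T_\xi$. In all other cases do nothing. At the end, each $\mc T_\xi$ is a tiling, and each copy belongs to exactly one of them.
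\end{proof}

\section{Curves in $\R^3$}\label{s:curves}

By Theorem \ref{t:thin}, the next result implies Theorem \ref{main}.

\begin{theorem}\label{t:curves}
Every nonempty $K\subseteq\R^3$ with $\dimP K<51/50$ is thin.
\end{theorem}

The point $a$ now has to be chosen with care. For example, suppose $K$ contains a circular arc and $a$ lies on its axis. A copy of the arc on the same sphere then obstructs an open set of rotations.

For the rest of the section fix
\[
1\le s<\tfrac{51}{50},\qquad\sigma=\tfrac{49}{50},
\]
so that $s+\sigma<2$. A \emph{$w$-tube} is the closed $w$-neighborhood of a line. We need two lemmas. The first collects volume estimates.

\begin{lemma}\label{volume}
Fix $r_0>0$. For $0<\delta<1$ and shells of radii at most $r_0$, the following hold with constants depending only on $r_0$.
\begin{enumerate}
\item The intersection of $S(a,r,3\delta)$ with a $3\delta$-tube has volume $\lesssim\delta^{5/2}$.
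\item If $a_2-a_1$ and $a_3-a_1$ span a parallelogram of area $\Delta>0$, then $\bigcap_{i=1}^3S(a_i,r_i,3\delta)$ has volume $\lesssim\delta^{5/2}/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $y\in S(a,r,3\delta)$ satisfies
\begin{equation}\label{e:square}
\bigl||y-a|^2-r^2\bigr|\le3\delta(2r_0+3).
\end{equation}
On any line, $|y-a|^2$ equals $z^2$ plus a constant, for a suitable arc length parameter $z$. The set of those $z$ for which $z^2$ lies in a given interval of length $\ell$ has measure at most $2\sqrt\ell$. So every line meets the shell in a set of length $\lesssim\delta^{1/2}$. Integrating over the lines parallel to the axis of the tube gives 1.

For 2, subtract the inequalities \eqref{e:square} belonging to the three shells. On their intersection, each of $\langle y,a_2-a_1\rangle$ and $\langle y,a_3-a_1\rangle$ is then confined to an interval of length $\lesssim\delta$. So the orthogonal projection of the intersection to the plane of $a_1,a_2,a_3$ has area $\lesssim\delta^2/\Delta$. Now integrate over the lines perpendicular to this plane.
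\end{proof}

The second lemma says that the bad choices of $a$ lie near few lines. Its proof is a version at scale $\delta$ of the double counting that P.~Erd\H os \cite{E} used for repeated distances in $\R^3$.

\begin{lemma}\label{rich}
For every $\rho\ge1$ and all sufficiently small $\delta$, the following holds. If $E\subseteq B(0,\rho)$ and $N(E,\delta)\le\delta^{-s}$, then the set
\[
W=\{a\in B(0,\rho):M(E,a,\delta)>\delta^{-\sigma}\}
\]
can be covered by at most $\delta^{-2/25}$ tubes of radius $\delta^{1/5}$.
\end{lemma}

\begin{proof}
Put $w=\delta^{1/5}$ and $m=\lceil6\delta^{\sigma-s}\rceil$. Since $s-\sigma<1/25$, we have $m^2\le\delta^{-2/25}$ for small $\delta$. Suppose that $m^2$ tubes of radius $w$ never suffice to cover $W$. Then we can successively pick $a_1,\dots,a_m\in W$ such that $|a_2-a_1|>w$, and each later point is at distance more than $w$ from every line through two earlier ones. For $i<j<k$, the parallelogram spanned by $a_j-a_i$ and $a_k-a_i$ has base and height greater than $w$. So its area exceeds $w^2$.

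For each $i$ choose $r_i$ such that the family $\mc Q_i$ of $\delta$-cubes meeting $E\cap S(a_i,r_i,\delta)$ has more than $\delta^{-\sigma}$ members. Then $r_i\le2\rho+1$, and the cubes of $\mc Q_i$ are contained in $S(a_i,r_i,3\delta)$. By Lemma \ref{volume},
\begin{equation}\label{e:triple}
|\mc Q_i\cap\mc Q_j\cap\mc Q_k|\lesssim\delta^{-3}\cdot\delta^{5/2}w^{-2}=\delta^{-9/10}\qquad(i<j<k).
\end{equation}

For a $\delta$-cube $Q$ meeting $E$, let $t(Q)=|\{i:Q\in\mc Q_i\}|$. Then
\[
\sum_Qt(Q)\ge m\delta^{-\sigma}\ge6\delta^{-s}.
\]
The cubes with $t(Q)\le2$ contribute at most $2\delta^{-s}$ to this sum, and $\binom t3\ge t/3$ for $t\ge3$. Together with \eqref{e:triple}, this gives
\[
\delta^{-s}\le\sum_Q\binom{t(Q)}3=\sum_{i<j<k}|\mc Q_i\cap\mc Q_j\cap\mc Q_k|\lesssim m^3\delta^{-9/10}\lesssim\delta^{51/25-3s}.
\]
Thus $1\lesssim\delta^{51/25-2s}$. Since $2s<51/25$, this is false for small $\delta$.
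\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curves}]
We may assume that $s>\dimP K$. Write $K$ as an increasing union of sets $E_n\subseteq B(0,n)$, each satisfying $N(E_n,\delta)\le\delta^{-s}$ for all small $\delta$. There are two cases.

\emph{Case I: there is $a\in K$ such that, for each $n$, we have $M(E_n,a,\delta)\le\delta^{-\sigma}$ for arbitrarily small $\delta$.} Then $a$ and the sets $K_n=E_n$ witness that $K$ is thin.

\emph{Case II: there is no such point.} We change the decomposition of $K$. Put
\[
K_n=\{b\in E_n:M(E_n,b,\delta)>\delta^{-\sigma}\text{ for all }0<\delta<1/n\}.
\]
Since $M(E_n,b,\delta)$ is nondecreasing in $n$, the sets $K_n$ increase. By the case assumption their union is $K$. As $K_n\subseteq E_n$, the first inequality in \eqref{e:thin} holds for all small $\delta$.

Let $a\in K$ be arbitrary, fix $n$, and let $\delta$ be small. Apply Lemma \ref{rich} to $E_n$ at the finer scale $\delta^5$. The resulting set $W$ contains $K_n$. Hence $K_n$ is covered by at most $\delta^{-2/5}$ tubes of radius $\delta$.

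Suppose the shell $S(a,r,\delta)$ meets $K_n$, so that $r\le|a|+n+1$. Each $\delta$-cube meeting $K_n\cap S(a,r,\delta)$ is contained in $S(a,r,3\delta)$ and in the $3\delta$-tube about the axis of one of our tubes. By Lemma \ref{volume}, each tube accounts for $\lesssim\delta^{-1/2}$ such cubes. Therefore
\[
M(K_n,a,\delta)\lesssim\delta^{-2/5}\delta^{-1/2}=\delta^{-9/10}.
\]
Since $9/10<\sigma$, the second inequality in \eqref{e:thin} also holds for all small $\delta$. So $K$ is thin.
\end{proof}

\section{Curves that do not tile}\label{s:neg}

We prove Theorem \ref{neg} in two stages. We construct a compact set all of whose packings are countable, and then pass a Jordan curve through it. The first stage is a form, stable under rotations, of the classical device of dividing the digits of an expansion between two sets (see e.g.\ \cite[Chapter 7]{F}). The second is the usual Denjoy--Riesz construction.

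Let $1\ge\ve_0>\ve_1>\cdots>0$ be such that each ratio $m_k=\ve_k/\ve_{k+1}$ is an odd integer greater than $100$. Put $D_k=\ve_{k+1}\Z^3\cap B(0,2\ve_k)$, and for $i=0,1$ let
\[
Z_i=\Bigl\{\sum_{k\equiv i\ (\mathrm{mod}\ 2)}u_k:\ u_k\in D_k\Bigr\}.
\]
Then $Z=Z_0\cup Z_1$ is compact. In any of these sums, the terms of index at least $k$ have total length at most $3\ve_k$.

\begin{lemma}\label{countable}
If $Z\subseteq K\subseteq\R^3$, then every packing by copies of $K$ is countable.
\end{lemma}

\begin{proof}
Let $g,h$ be isometries with $|g(0)-h(0)|\le\ve_0$. It suffices to show that $g(Z)$ meets $h(Z)$. Write $g^{-1}h(y)=Ay+t_0$, where $A$ is orthogonal and $|t_0|\le\ve_0$. Let $A_k$ be the identity for even $k$, and $-A$ for odd $k$.

Given $t_k$ with $|t_k|\le\ve_k$, choose $u_k\in\ve_{k+1}\Z^3$ nearest to $A_k^{-1}t_k$, and put $t_{k+1}=t_k-A_ku_k$. Then $|t_{k+1}|\le\ve_{k+1}$ and $u_k\in D_k$. Summing over $k$, we get $t_0=z_0-Az_1$ with $z_0\in Z_0$ and $z_1\in Z_1$. That is, $g(z_0)=h(z_1)$.
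\end{proof}

\begin{lemma}\label{jordan}
There is a Jordan curve $J$ which is the union of $Z$ and countably many line segments.
\end{lemma}

\begin{proof}
Fix $k\ge1$. We first check that no coordinate of a point $z\in Z_i$ lies in $\ve_k(\Z+\frac12)$. If $i\not\equiv k\pmod2$, then $z$ is within $3\ve_{k+1}<\ve_k/2$ of $\ve_k\Z^3$. If $i\equiv k\pmod2$, then $z$ is within $3\ve_{k+2}<\ve_{k+1}/2$ of $\ve_{k+1}\Z^3$, while $\ve_k(\Z+\frac12)\subseteq\ve_{k+1}(\Z+\frac12)$ because $m_k$ is odd.

Thus $Z$ is covered by the open cubes of side $\ve_k$ centered at the points of $\ve_k\Z^3$, and these grids are nested. By recursion on $k$, choose in each such cube meeting $Z$ a closed box whose interior contains that part of $Z$. For $k>1$, choose it in the interior of the corresponding box of level $k-1$. Each level consists of finitely many disjoint boxes, their diameters tend to $0$, and $Z$ is the set of points lying in a box of every level.

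Join the boxes of level $1$ in a cycle by pairwise disjoint polygonal arcs that meet the boxes only at their endpoints. Each box then has two marked boundary points. Inside a box with two marked points, join the first marked point, the boxes of the next level, and the second marked point in a chain. Use pairwise disjoint polygonal arcs that meet the smaller boxes and the boundary of the large box only at their endpoints. This marks two points on each smaller box, so we can continue. Let $J$ be the union of $Z$ and all these arcs.

On a circle, choose closed intervals with the same nesting and order as the boxes, and with lengths tending to $0$. Map the gaps homeomorphically onto the corresponding polygonal arcs. Map the intersection of each infinite nested sequence of intervals to the intersection of the corresponding boxes. This is a bijection onto $J$, and it is continuous because the diameters of the boxes tend to $0$. So $J$ is a Jordan curve.
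\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
We have $|D_j|\le(5m_j)^3$. So for $k\equiv i\pmod 2$, the set $Z_i$ is covered by at most
\[
n_k=\prod_{j\le k,\ j\equiv k\ (\mathrm{mod}\ 2)}(5m_j)^3
\]
balls of radius $3\ve_{k+2}$.

First take $\ve_k=101^{-(k+1)!}$. Then $n_k\le125^{k+1}\ve_{k+1}^{-3}$ and $\ve_{k+2}=\ve_{k+1}^{k+3}$. Hence $n_k\ve_{k+2}^\theta\to0$ for every $\theta>0$, and $Z$ has Hausdorff dimension $0$. The curve $J_1$ given by Lemma \ref{jordan} therefore has $\sigma$-finite one-dimensional Hausdorff measure.

Next take $\ve_0=1$ and $m_k=2k+101$. Since $m_j^2\le m_jm_{j+1}$, we have $n_k\le125^{k+1}\ve_{k+2}^{-3/2}$. If $k\equiv i\pmod2$ and $\ve_{k+2}<\delta\le\ve_k$, then $N(Z_i,\delta)\lesssim n_k$. Moreover, $k=o(\log(1/\ve_k))$ and $\log\ve_{k+2}/\log\ve_k\to1$. It follows that $N(Z,\delta)\le\delta^{-3/2-o(1)}$. So the curve $J_2$ given by Lemma \ref{jordan} satisfies $\dimP J_2\le3/2$.

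Both curves have volume zero, and by Lemma \ref{countable} all their packings are countable. Hence neither tiles $\R^3$.
\end{proof}

\section{Open problems}

The constant $51/50$ comes from the crude count in Lemma \ref{rich}, and we have not tried to optimize it. By Theorem \ref{neg}, it cannot be replaced by any number greater than $3/2$.

\begin{problem}
Does every nonempty set of packing dimension less than $3/2$ tile $\R^3$?
\end{problem}

A planar set has continuum many disjoint copies in parallel planes, so the obstruction of Section \ref{s:neg} does not apply to it.

\begin{problem}
Does every planar Jordan curve tile $\R^3$?
\end{problem}

Proposition \ref{pencil} uses that the obstructing copies depend on finitely many parameters. So our results concern one shape at a time, whereas \cite{JW} allows continuum many different analytic shapes.

\begin{problem}
Let $K_\alpha$ $(\alpha<\cc)$ be rectifiable Jordan curves. Does ZFC prove that there are isometries $g_\alpha$ such that the sets $g_\alpha(K_\alpha)$ partition $\R^3$?
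\end{problem}

\end{document}
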